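# A short proof of the convergence rate of the Euler scheme for obliquely reflected BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chassagneux and Richou proved a rate of convergence for the Euler scheme of the reflected BSDEs that arise in optimal switching. We give a short proof that uses no switching strategies, no Malliavin calculus and no auxiliary reflected BSDE. It rests on an elementary inequality for a maximum over the components, and on the fact that the martingale integrand of a Lipschitz function of a Brownian increment is itself a martingale. The proof also removes the logarithmic factor, improves the rate for $Z$, and applies to any reflection grid and to untruncated weights.

## 1. Introduction

### 1.1 The equation and the scheme

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\mathcal F_t)$, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. Norms are Euclidean, the indices $\ell,j$ range over $\{1,\dots,d\}$, and $z^\ell$ is the $\ell$-th row of a matrix $z$.

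**Assumption (H).**

- The functions $b,g:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$, $c^{\ell j}:\mathbb R^d\to\mathbb R$ and $f:\mathbb R^d\times\mathbb R^d\times\mathbb R^{d\times d}\to\mathbb R^d$ are $L$-Lipschitz. We write $L^Y$ and $L^Z$ for the Lipschitz constants of $f$ in $y$ and $z$.
- The component $f^\ell(x,y,z)$ depends on $z$ only through $z^\ell$.
- The costs satisfy $c^{\ell\ell}=0$, $\ c^{\ell j}\ge\varepsilon>0$ for $j\ne\ell$, and $c^{\ell k}\le c^{\ell j}+c^{jk}$.
- For all $x$, $\ g(x)\in\mathcal Q(x):=\{y:\ y^j-y^\ell\le c^{\ell j}(x)\text{ for all }\ell,j\}$.

Let $X$ solve $dX=b(X)dt+\sigma(X)dW$ with $X_0=x$. Let $(Y,Z,K)$ be an adapted solution of

$$
\begin{gathered}
Y_t=g(X_T)+\int_t^Tf(X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s+K_T-K_t,\\
Y_t\in\mathcal Q(X_t),\qquad
\int_0^T\Big(Y^\ell_t-\max_{j\ne\ell}\{Y^j_t-c^{\ell j}(X_t)\}\Big)dK^\ell_t=0 .
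\end{gathered}\tag{1}
$$

Here $Y$ and $K$ are continuous, each $K^\ell$ is nondecreasing with $K^\ell_0=0$, and $\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt+|K_T|^2$ is integrable.

The hypotheses of [CR] are (H) together with a uniform gap in the triangle inequality for $c$. Under them the solution exists and is unique [CEK1]. We use no other result on BSDEs.

Take a grid $\pi=\{0=t_0<\dots<t_n=T\}$ with steps $h_i=t_{i+1}-t_i$ and mesh $h=|\pi|$. Take a reflection grid $\Re=\{0=r_0<\dots<r_\kappa=T\}\subset\pi$ with mesh $|\Re|$. Let $\underline t$ be the last point of $\pi$ in $[0,t]$. The Euler process is given by $dX^\pi_t=b(X^\pi_{\underline t})dt+\sigma(X^\pi_{\underline t})dW_t$ and $X^\pi_0=x$.

For $R\in(0,\infty]$, define row vectors $H_i$ and the oblique projection $\mathcal P$ by

$$
H_i^\ell=h_i^{-1}\big((-R)\vee(W^\ell_{t_{i+1}}-W^\ell_{t_i})\wedge R\big),\qquad
\mathcal P^\ell(x,y)=\max_j\{y^j-c^{\ell j}(x)\}.
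$$

The scheme is $y_n=\tilde y_n=g(X^\pi_T)$ and, for $i<n$,

$$
z_i=E_{t_i}[y_{i+1}H_i],\qquad
\tilde y_i=E_{t_i}y_{i+1}+h_if(X^\pi_{t_i},\tilde y_i,z_i),\qquad
y_i=\begin{cases}\mathcal P(X^\pi_{t_i},\tilde y_i),&t_i\in\Re,\\ \tilde y_i,&t_i\notin\Re.\end{cases}\tag{2}
$$

### 1.2 Previous results

Chassagneux, Élie and Kharroubi [CEK2] introduced (2) with $R=\infty$. Under stronger hypotheses they obtained a logarithmic rate, and every order below $1/2$ when $f$ does not depend on $z$. For a related switching problem with a controlled diffusion, Gassiat, Kharroubi and Pham [GKP] obtained the rate $(h\log(1/h))^{1/2}$.

The best result I know under Lipschitz hypotheses is the following, and I know of no later simplification of its proof. Set

$$
\mathcal E_Y=\max_iE\big[|Y_{t_i}-\tilde y_i|^2+|Y_{t_i}-y_i|^2\big],\qquad
\mathcal E_Z=E\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z_t-z_i|^2dt .
$$

**Theorem A** (Chassagneux and Richou [CR], main theorem). *Let $L^ZR\le1$ and $L^Yh<1$. Put $\alpha=\log(2T/h)$, or $\alpha=1$ if the costs are constant.*

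1. *If $|\Re|\sim h^{1/2}$, then $\mathcal E_Y\le Ch^{1/2}\alpha$.*
2. *If $|\Re|\sim h^{1/3}$, then $\mathcal E_Y\le Ch^{1/3}\alpha$ and $\mathcal E_Z\le Ch^{1/6}\sqrt\alpha$.*

### 1.3 What is new

We prove the following stronger statement.

**Theorem 1.** *Assume (H), and fix $p\ge2$, $q<1$ and $R\in(0,\infty]$. There is a constant $C$ such that, for all grids $\Re\subset\pi$ with $L^Yh\le q$,*

$$
\Big\|\max_i\big(|Y_{t_i}-\tilde y_i|+|Y_{t_i}-y_i|\big)\Big\|_p
+\Big\|\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z_t-z_i|^2dt\Big\|_{p/2}
\le C\big(|\Re|^{1/2}+h^{1/4}\big).
$$

*If $f$ does not depend on $z$, the first term is at most $C|\Re|^{1/2}$.*

Taking $p=2$ gives

$$\mathcal E_Y\le C(|\Re|+h^{1/2}),\qquad \mathcal E_Z\le C(|\Re|^{1/2}+h^{1/4}).$$

This proves both parts of Theorem A with $\alpha=1$ for all costs, which suffices because $\log(2T/h)\ge\log2$. Moreover, every reflection grid with $|\Re|=O(h^{1/2})$, including $\Re=\pi$, gives both $\mathcal E_Y=O(h^{1/2})$ and $\mathcal E_Z=O(h^{1/4})$.

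The parameter $q$ makes explicit a dependence that is also present in Theorem A. For $f=L^Yy$ and $g\equiv(1,\dots,1)$, each component of $\tilde y_0$ equals $\prod_i(1-L^Yh_i)^{-1}$. So no constant is uniform as $L^Yh\uparrow1$.

The main contribution is the proof. The argument of [CR] passes through a discretely reflected BSDE and uses:

- optimal switching representations of that equation, of (1) and of (2), with moment bounds on the number of switches;
- a comparison theorem for monotone schemes;
- Malliavin differentiation along optimal strategies, after smoothing the coefficients;
- a pointwise bound on $Z$, followed by a truncation of $f$;
- moment bounds for the modulus of continuity of $X$.

None of these is used here. One stability estimate (Section 3) gives the moment bounds, the Lipschitz bound and the error bound. The scheme, interpolated in time, nearly solves (1) (Section 4), so it can be compared with the solution directly.

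Some ideas are borrowed. Interpolation by martingale representation and the role of the time regularity of $Z$ go back to Zhang [Z] and Bouchard and Touzi [BT]. The use of two grids comes from [MZ, BC]. The linear term in Lemma 2 is a probabilistic analogue of the strict-subsolution perturbations used for switching systems of PDEs; see [IK, RZ].

## 2. Preliminaries

By Jensen's inequality it suffices to treat $p>2$, and all estimates below hold for every such $p$. Constants $C$ may depend on $p,q,R,T,d$ and the coefficients, but never on the grids. In Sections 2 and 3 they do not depend on $x$, and they remain valid on any shorter time interval.

For a process $V$ we write

$$
\underline V_t=V_{\underline t},\quad V^*=\sup_t|V_t|,\quad |V|_H=\Big(\int_0^T|V_t|^2dt\Big)^{1/2},\quad
\|V\|_{S^p}=\|V^*\|_p,\quad \|V\|_{H^p}=\big\||V|_H\big\|_p .
$$

### 2.1 Textbook tools

We use Itô's formula, martingale representation, Gronwall's lemma, and the Doob and Burkholder–Davis–Gundy (BDG) inequalities in discrete and continuous time. We also use the dual form of Doob's inequality: for increasing times $s_k$ and random variables $\zeta_k\ge0$,

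$$\Big\|\sum_kE_{s_k}\zeta_k\Big\|_{p/2}\le C\Big\|\sum_k\zeta_k\Big\|_{p/2}.\tag{3}$$

The classical estimates for the Euler process [KP] are

$$
\begin{gathered}
\|X\|_{S^p}+\|X^\pi\|_{S^p}\le C(1+|x|),\qquad \|X-X^\pi\|_{S^p}\le C(1+|x|)h^{1/2},\\
\|X^\pi_t-X^\pi_s\|_p\le C(1+|x|)|t-s|^{1/2},\qquad \|X^{\pi,x}-X^{\pi,x'}\|_{S^p}\le C|x-x'|,
\end{gathered}\tag{4}
$$

where the superscripts $x,x'$ indicate the initial point.

Finally, Tanaka's formula [P, Ch. IV, §7] shows that $U^+-\int 1_{\{U_->0\}}dU$ is nondecreasing for every real càdlàg semimartingale $U$. Apply this to $U^1\vee U^2=U^1+(U^2-U^1)^+$ and use induction. If $a_t$ is the smallest index maximizing $U^\ell_{t-}$, we obtain

$$d\big(\max_\ell U^\ell\big)\ \ge\ dU^a:=\sum_\ell1_{\{a=\ell\}}\,dU^\ell .\tag{5}$$

An inequality between differentials means that the difference of the integrals is nondecreasing.

### 2.2 The scheme in continuous time

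Since $L^Yh_i<1$, the equation for $\tilde y_i$ in (2) is a contraction. Backward induction gives $\tilde y_i=\tilde u_i(X^\pi_{t_i})$ and $y_i=u_i(X^\pi_{t_i})$ for deterministic Lipschitz functions $\tilde u_i,u_i$, whose Lipschitz constants may for now depend on the grids. In particular, all variables in (2) have moments of every order.

Write $y_{i+1}=E_{t_i}y_{i+1}+\int_{t_i}^{t_{i+1}}\hat Z\,dW$. For $t\in[t_i,t_{i+1})$ set

$$\hat F_t=f(X^\pi_{t_i},\tilde y_i,z_i),\qquad \hat Y_t=E_ty_{i+1}+(t_{i+1}-t)\hat F_t .\tag{6}$$

Set also $\hat Y_T=y_n$ and $\hat K_t=\sum_{0<t_i\le t}(y_i-\tilde y_i)$. Then $\hat Y_{t_i}=\tilde y_i$ and, for $i\ge1$, $\hat Y_{t_i-}=y_i$. There is no jump at $T$.

By a *system* $(X,Y,Z,F,K)$ we mean one of the following three objects:

- the *exact solution*, with $F=f(X,Y,Z)$;
- a *scheme* $(X^\pi,\hat Y,\hat Z,\hat F,\hat K)$;
- the *zero system*, all of whose components vanish.

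Until Section 5, the letters $X,Y,Z,F,K$ refer to the system under discussion. Every system satisfies

$$dY=-F\,dt+Z\,dW-dK,\qquad \Gamma:=Y^*+|Z|_H+|F|_H+|K_T|\in L^2,\tag{7}$$

with each $K^\ell$ nondecreasing. It also has the contact property:

$$\text{for }dK^\ell\text{-a.e. }t\text{ there is }j\neq\ell\text{ with }\ Y^j_{t-}-Y^\ell_{t-}\ge c^{\ell j}(X_t).\tag{8}$$

For the exact solution this follows from (1). For a scheme, $y_i^\ell>\tilde y_i^\ell$ implies $y_i^\ell=\tilde y_i^j-c^{\ell j}\le y^j_i-c^{\ell j}$ for some $j\ne\ell$.

The *overshoot* of a system is

$$\eta_t=\max_{\ell,j}\{Y_t^j-Y_t^\ell-c^{\ell j}(X_t)\}\ge0 .$$

It vanishes for the exact solution. For a scheme, $\eta_{r-}=0$ for all $r\in\Re\setminus\{0\}$. Indeed $g(x)\in\mathcal Q(x)$, and the triangle inequality for $c$ gives $\mathcal P(x,y)\in\mathcal Q(x)$.

### 2.3 The weights

The coordinates of $H_i$ are centred, mutually independent, independent of $\mathcal F_{t_i}$, and have variance at most $1/h_i$. Bessel's inequality therefore gives, for real $\zeta\in L^2$,

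$$h_i\,|E_{t_i}[\zeta H_i]|^2\le \operatorname{Var}_{t_i}\zeta .\tag{9}$$

Define $(\Pi V)_t=E_{t_i}\big[\big(\int_{t_i}^{t_{i+1}}V\,dW\big)H_i\big]$ for $t\in[t_i,t_{i+1})$. A scheme then satisfies $z_i=(\Pi Z)_{t_i}$ and $F=f(\underline X,\underline Y,\Pi Z)$. For adapted $V$,

$$\|\Pi V\|_{H^p}\le C\|V\|_{H^p},\qquad \|\underline V-\Pi\underline V\|_{H^p}\le Ch\|\underline V\|_{H^p}.\tag{10}$$

The first bound follows from (9), Itô's isometry and (3). For the second, $E[(W_{t_{i+1}}-W_{t_i})H_i]=\mu_iI$, where, with $w\sim N(0,h_i)$,

$$0\le1-\mu_i\le h_i^{-1}E[w^21_{\{|w|>R\}}]\le3h_i/R^2 .$$

## 3. Stability

The following inequality shows that the reflection can do little harm to a suitably chosen component.

**Lemma 2.** *Let $y,y'\in\mathbb R^d$, $v=y-y'$, $e\ge0$ and $\theta>e|v|/\varepsilon$. Let the index $a$ maximize*
$$\phi^\ell=(v^\ell)^2+\theta(y^\ell+y'^\ell).$$
*If some $j$ satisfies $y^j-y^a\ge\max\{\varepsilon,\ y'^j-y'^a-e\}$, then $2v^a\le\theta$.*

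*Proof.* We have $v^j-v^a\ge-e$ and $y+y'=2y-v$. If $2v^a>\theta$, then

$$\phi^j-\phi^a=(v^j-v^a)^2+(2v^a-\theta)(v^j-v^a)+2\theta(y^j-y^a)\ge-2|v|e+2\theta\varepsilon>0 .$$

This contradicts the choice of $a$. ∎

Consider two systems, the second marked with primes. Write $\delta Y=Y-Y'$, and similarly for the other components, and put $G=\Gamma+\Gamma'$. Call a càdlàg adapted process $e\ge0$ a *tolerance* if, for every $\ell$ and $dK^\ell$-a.e. $t$, some $j$ satisfies

$$Y^j_{t-}-Y^\ell_{t-}\ge\max\{\varepsilon,\ Y'^j_{t-}-Y'^\ell_{t-}-e_{t-}\},$$

and the same holds with the two systems exchanged.

Since $Y'^j_{t-}-Y'^\ell_{t-}\le c^{\ell j}(X_t)+L|\delta X_t|+\eta'_{t-}$, property (8) gives three tolerances:

- **(T1)** $e=L|\delta X|+\eta+\eta'$, for any two systems.
- **(T2)** $e=L|\delta X|$, for two schemes with the same reflection grid, since $\eta_{t-}=\eta'_{t-}=0$ on that grid.
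- **(T3)** $e=0$, when the second system is zero.

**Proposition 3.** *Suppose that one of the following holds.*

**(a)** *The first system is the exact solution. In this case put $\rho=|F'-f(X,Y',Z')|$.*

**(b)** *The first system is a scheme, and the second is zero or a scheme with the same $\pi$ and $R$. In this case put $\rho=|F'-f(\underline X,\underline Y',\Pi Z')|$.*

*Let $e$ be a tolerance. If $e=0$ or $\|\delta Y\|_{S^p}<\infty$, then*

$$\|\delta Y\|_{S^p}\le C\big(\|\delta Y_T\|_p+\|\rho\|_{H^p}+\|e^*G\|_p\big).$$

*Proof.* We may assume that the right side is finite. Fix $\gamma>0$ and set

$$
\theta_t=\gamma+\varepsilon^{-1}\sup_{s\le t}e_s|\delta Y_s|,\qquad
U^\ell=(\delta Y^\ell)^2+\theta\,(Y^\ell+Y'^\ell),\qquad \Phi=\max_\ell U^\ell .
$$

The variable $\Xi=|\delta Y_T|^2+|\rho|_H^2+\theta_TG$ is integrable, and

$$\big|\Phi_t-\max_\ell(\delta Y_t^\ell)^2\big|\le\theta_TG.\tag{11}$$

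We shall prove that

$$(\delta Y^*)^2\le C\sup_tE_t\Xi .\tag{12}$$

*Step 1: the reflection terms.* Itô's formula gives

$$dU^\ell=(\theta_-+2\delta Y^\ell_-)\,dY^\ell+(\theta_--2\delta Y^\ell_-)\,dY'^\ell+(Y^\ell+Y'^\ell)\,d\theta+d[\delta Y^\ell].$$

Let $a_t$ be the smallest index maximizing $U^\ell_{t-}$. On the set $\{a=\ell\}$, Lemma 2 shows that $\theta_-+2\delta Y^\ell_-\le2\theta_-$ holds $dK^\ell$-a.e. By symmetry, $\theta_--2\delta Y^\ell_-\le2\theta_-$ holds there $dK'^\ell$-a.e. Since $d[\delta Y^\ell]\ge|\delta Z^\ell|^2dt$, it follows that

$$dU^a\ge\big(|\delta Z^a|^2-2\,\delta Y^a\delta F^a\big)dt-dA+dN.\tag{13}$$

Here $A_0=N_0=0$ and

$$dA=\theta_T\Big(|F+F'|\,dt+2\sum_\ell d(K^\ell+K'^\ell)\Big)+G\,d\theta,\qquad
dN=\big(2\delta Y^a\delta Z^a+\theta(Z^a+Z'^a)\big)dW .$$

The process $A$ need not be adapted. It is nondecreasing, and $A_T\le C\theta_TG$. The process $N$ is a martingale, because $\langle N\rangle_T^{1/2}\le C(G^2+\theta_TG)$ is integrable.

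*Step 2: proof of (12) in case (a).* Since $f^\ell$ depends on $z$ only through $z^\ell$, we have $|\delta F^a|\le L|\delta Y|+L|\delta Z^a|+\rho$. So (5), (13) and Young's inequality give

$$d\Phi\ge-C(|\delta Y|^2+\rho^2)\,dt-dA+dN .$$

Integrate over $(t,T]$, use (11) and take $E_t$. This yields

$$|\delta Y_t|^2\le CE_t\Big[\Xi+\int_t^T|\delta Y_s|^2ds\Big].$$

Apply Gronwall's lemma to $s\mapsto E[1_B|\delta Y_s|^2]$ on $[t,T]$, for each $B\in\mathcal F_t$. We get $|\delta Y_t|^2\le CE_t\Xi$, and (12) follows by right-continuity.

*Step 3: proof of (12) in case (b).* Fix $i<n$. Put $\zeta=\delta Y_{t_{i+1}-}$ and $m_i=(E_{t_i}|\zeta|^2)^{1/2}+\rho_{t_i}$. We have

$$\delta Y_{t_i}=E_{t_i}\zeta+h_i\delta F_{t_i},\qquad
|\delta F_{t_i}|\le L^Y|\delta Y_{t_i}|+L|E_{t_i}[\zeta H_i]|+\rho_{t_i}.$$

By (9), $|\delta F_{t_i}|\le q|\delta F_{t_i}|+Ch_i^{-1/2}m_i$. Hence

$$h_i|\delta F_{t_i}|\le Ch_i^{1/2}m_i,\qquad |\delta Y_{t_i}|\le Cm_i.\tag{14}$$

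Now use the row structure of $f$, then (9) and (14), and finally Cauchy–Schwarz:

$$
|\delta Y^\ell_{t_i}|\le|E_{t_i}\zeta^\ell|+L\big(h_i\operatorname{Var}_{t_i}\zeta^\ell\big)^{1/2}+Ch_im_i
\le(1+L^2h_i)^{1/2}\big(E_{t_i}|\zeta^\ell|^2\big)^{1/2}+Ch_im_i .
$$

Thus $|\delta Y^\ell_{t_i}|^2\le E_{t_i}|\zeta^\ell|^2+Ch_im_i^2$. For the linear part of $U^\ell$, use

$$(Y+Y')_{t_i}=E_{t_i}(Y+Y')_{t_{i+1}-}+h_i(F+F')_{t_i}.$$

Multiply this by $\theta_{t_i}$. Replacing $\theta_{t_i}$ by $\theta_{t_{i+1}-}$ inside the expectation costs at most $E_{t_i}[G(\theta_{t_{i+1}-}-\theta_{t_i})]$. Adding the two parts and maximizing over $\ell$ gives

$$\Phi_{t_i}\le E_{t_i}\big[\Phi_{t_{i+1}-}+A_{t_{i+1}-}-A_{t_i}\big]+Ch_im_i^2 .$$

For $i\ge1$, the jump of (13) at $t_i$ gives $\Phi_{t_i-}\le\Phi_{t_i}+A_{t_i}-A_{t_i-}$. Iterating these two inequalities and using (11), we obtain

$$|\delta Y_{t_i-}|^2\le CE_{t_i}\Big[\Xi+\sum_{k=i}^{n-1}h_k|\delta Y_{t_{k+1}-}|^2\Big],\qquad 1\le i\le n.$$

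The discrete Gronwall lemma, applied as in Step 2, gives $|\delta Y_{t_i-}|^2\le CE_{t_i}\Xi$. By (6) and (14), it follows that $|\delta Y_t|^2\le C(E_t\Xi+E_{\underline t}\Xi)$ for all $t$. This proves (12).

*Step 4: conclusion.* Let $\gamma\downarrow0$ in (12), and then apply Doob's inequality in $L^{p/2}$:

$$\|\delta Y\|_{S^p}^2\le C\big(\|\delta Y_T\|_p^2+\|\rho\|_{H^p}^2+\|\delta Y^*e^*G\|_{p/2}\big).$$

The last term vanishes if $e=0$. Otherwise it is at most $\|\delta Y\|_{S^p}\|e^*G\|_p$, and Young's inequality finishes the proof. ∎

**Corollary 4.**

1. *Any two systems satisfy $\|\delta Z\|_{H^p}^2\le C\|\delta Y\|_{S^p}\|G\|_p$.*
2. *The exact solution and every scheme satisfy $\|\Gamma\|_p\le C(1+|x|)$.*
3. *For all $i,x,x'$, we have $|u_i(x)-u_i(x')|\le C(1+|x|+|x'|)\,|x-x'|$.*

*Proof.* (1) Itô's formula for $|\delta Y|^2$ gives

$$|\delta Z|_H^2\le C\,\delta Y^*G+2\Big|\int_0^T\delta Y^\top\delta Z\,dW\Big| .$$

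Take $L^{p/2}$ norms, and apply BDG and Cauchy–Schwarz.

(2) Compare with the zero system. Proposition 3, with (T3) and (4), gives $\|Y\|_{S^p}\le C(1+|x|)$. The linear growth of $f$ and (10) bound $F$, and (7) expresses $K_T$ through $Y$, $F$ and $Z$. Hence

$$\|\Gamma\|_p\le C(1+|x|+\|Z\|_{H^p}).$$

Part 1 gives $\|Z\|_{H^p}^2\le C(1+|x|)\|\Gamma\|_p$. These two inequalities prove the claim whenever $\|Z\|_{H^p}$ is finite, as it is for a scheme. For the exact solution, apply the same two inequalities to (7) stopped when $\int_0^t|Z_s|^2ds$ reaches $k$, and let $k\to\infty$.

(3) The case $i=n$ is clear. For $i<n$, run the scheme on $[t_i,T]$ from $x$ and from $x'$. The initial value of $\delta Y$ is $\tilde u_i(x)-\tilde u_i(x')$. With the tolerance (T2), each of $|\delta Y_T|$, $\rho$ and $e$ is at most $L\,\delta X^*$. So Proposition 3(b), part 2 and (4) give

$$|\tilde u_i(x)-\tilde u_i(x')|\le C\|\delta X\|_{S^{2p}}(1+\|G\|_{2p})\le C(1+|x|+|x'|)\,|x-x'| .$$

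Since $\mathcal P$ is Lipschitz, the same bound holds for $u_i$. ∎

## 4. The scheme nearly solves the equation

From now on constants may depend on $x$.

**Proposition 5.** *Every scheme satisfies*

$$\|\eta\|_{S^p}^2\le C|\Re|,\qquad \|Y-\underline Y\|_{H^p}^2\le Ch,\qquad \|Z-\Pi Z\|_{H^p}^2\le C(|\Re|+\kappa h).$$

*Proof.* Throughout, $[r,s]=[r_k,r_{k+1}]$ denotes an interval of the reflection grid.

*The overshoot.* For $t\in[r,s)$ we have $Y_t=E_t[Y_{s-}+\int_t^sF_v\,dv]$ and $Y_{s-}\in\mathcal Q(X_s)$. By Itô's isometry and Cauchy–Schwarz,

$$\eta_t\le E_t\Big[L|X_s-X_t|+2\int_t^s|F_v|\,dv\Big]\le C|\Re|^{1/2}\big(E_t[1+(X^*)^2+\Gamma^2]\big)^{1/2}.$$

Also $\eta_T=0$. Doob's inequality and Corollary 4(2) give the first bound.

*Regularity of martingales.* If $M$ is a martingale on an interval $[t_{i_0},t_{i_1}]$, then

$$\Big\|\int_{t_{i_0}}^{t_{i_1}}|M_t-M_{\underline t}|^2dt\Big\|_{p/2}\le Ch\,\|M_{t_{i_1}}\|_p^2.\tag{15}$$

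Indeed, the integral is at most $h\int_0^1\sum_{i_0\le i<i_1}|M_{t_i+\lambda h_i}-M_{t_i}|^2d\lambda$. For each fixed $\lambda$ the increments are over non-overlapping intervals, so the discrete BDG inequality applies.

*Regularity of $Y$.* With $M=\int Z\,dW$ we have $Y_t-Y_{\underline t}=M_t-M_{\underline t}-(t-\underline t)F_t$. The second bound follows from (15) and Corollary 4(2).

*Regularity of $Z$.* We approximate $Z$ by a martingale on each interval $[r,s]$. Write $Y_{s-}=u(X_s)$, where $u$ is one of the functions $u_i$, and freeze the diffusion at time $r$:

$$\psi(w)=u\big(X_r+\sigma(X_r)w\big),\qquad w\in\mathbb R^d .$$

By Corollary 4(3), $\psi$ is locally Lipschitz. Its a.e. derivative has linear growth in $w$ and satisfies $\|\nabla\psi(W_s-W_r)\|_p\le C$.

Let $(P_t)$ be the heat semigroup, so that $\nabla P_t\psi=P_t\nabla\psi$ for $t>0$. Conditionally on $\mathcal F_r$, apply Itô's formula to $(P_{s-t}\psi)(W_t-W_r)$ and let $t\uparrow s$. This gives the classical identity

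$$\psi(W_s-W_r)=E_r\psi(W_s-W_r)+\int_r^sV_t\,dW_t,\qquad V_t=E_t\big[\nabla\psi(W_s-W_r)\big].$$

We have thus defined a process $V$ on $[0,T)$ that is bounded in $L^p$ and is a martingale on each of the $\kappa$ intervals. Summing (15) over these intervals gives

$$\|V-\underline V\|_{H^p}^2\le C\kappa h.\tag{16}$$

No reflection occurs inside $(r,s)$, so $\int_r^s(Z-V)\,dW=\zeta_k-E_r\zeta_k$, where

$$\zeta_k=u(X_s)-\psi(W_s-W_r)+\int_r^sF_t\,dt .$$

By (4) and BDG, the difference

$$X_s-X_r-\sigma(X_r)(W_s-W_r)=\int_r^sb(X_{\underline t})\,dt+\int_r^s\big(\sigma(X_{\underline t})-\sigma(X_r)\big)dW_t$$

has $L^{2p}$ norm at most $C(s-r)$. Corollary 4(3) therefore gives $\|u(X_s)-\psi(W_s-W_r)\|_p\le C(s-r)$. Apply BDG in continuous and in discrete time, and then (3):

$$
\begin{aligned}
\|Z-V\|_{H^p}^2&\le C\Big\|\sum_k(\zeta_k-E_{r_k}\zeta_k)\Big\|_p^2\le C\Big\|\sum_k|\zeta_k|^2\Big\|_{p/2}\\
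&\le C\sum_k(r_{k+1}-r_k)^2+C|\Re|\,\|F\|_{H^p}^2\le C|\Re| .
\end{aligned}\tag{17}
$$

Finally, (10) gives $\|Z-\Pi Z\|_{H^p}\le C\|Z-\underline V\|_{H^p}+Ch$. The third bound follows from (16) and (17). ∎

## 5. Proof of Theorem 1

Let $(X,Y,Z)$ again denote the exact solution, and mark the given scheme with hats. We pass through the scheme that has the same $\pi$ and $R$ but a balanced reflection grid $\Re'$, and we mark that scheme with primes.

Put $\tau=\sqrt{Th}\in[h,T]$. Let $\Re'$ consist of $T$ and the points $\underline{k\tau}$ for the integers $k$ with $0\le k\tau<T$. Then $|\Re'|\le2\tau$ and $\kappa'\le2T/\tau$, so

$$|\Re'|+\kappa'h\le4\sqrt{Th}.\tag{18}$$

By Corollary 4(2), all three systems have uniformly bounded moments of every order. So Proposition 3 applies, and $\|e^*G\|_p\le C\|e\|_{S^{2p}}$.

**The exact solution and the balanced scheme.** Use Proposition 3(a) with the tolerance (T1). Here

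$$
|\delta Y_T|\le L|X_T-X^\pi_T|,\qquad e=L|X-X^\pi|+\eta',
$$
$$
\rho\le L\big(|X-\underline{X}^\pi|+|Y'-\underline Y'|+|Z'-\Pi Z'|\big).
$$

By (4), Proposition 5 and (18),

$$\|Y-Y'\|_{S^p}\le Ch^{1/4}.\tag{19}$$

**The two schemes.** Use Proposition 3(b) with the tolerance (T1). Now $\delta Y_T=0$, $\rho=0$ and $e=\eta'+\hat\eta$. By Proposition 5,

$$\|Y'-\hat Y\|_{S^p}\le C(|\Re|^{1/2}+h^{1/4}).\tag{20}$$

**The error in $Y$.** Since $\hat Y_{t_i}=\tilde y_i$, estimates (19) and (20) give the required bound on $\max_i|Y_{t_i}-\tilde y_i|$. Since $Y_{t_i}=\mathcal P(X_{t_i},Y_{t_i})$ and $\mathcal P$ is Lipschitz,

$$|Y_{t_i}-y_i|\le C\big(|Y_{t_i}-\tilde y_i|+|X_{t_i}-X^\pi_{t_i}|\big).$$

By (4), the same bound holds for $\max_i|Y_{t_i}-y_i|$.

**The error in $Z$.** We have $z_i=(\Pi\hat Z)_t$ on $[t_i,t_{i+1})$, and

$$Z-\Pi\hat Z=(Z-Z')+(Z'-\Pi Z')+\Pi(Z'-\hat Z).$$

Apply Corollary 4(1) and (10) to the outer terms, and Proposition 5 with (18) to the middle term. Then

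$$\|Z-\Pi\hat Z\|_{H^p}^2\le C\big(\|Y-Y'\|_{S^p}+h^{1/2}+\|Y'-\hat Y\|_{S^p}\big)\le C(|\Re|^{1/2}+h^{1/4}).$$

**Drivers independent of $z$.** In this case $\rho$ contains no $Z$ term. The argument for (19), applied directly to the given scheme, yields $\|Y-\hat Y\|_{S^p}\le C(|\Re|^{1/2}+h^{1/2})\le C|\Re|^{1/2}$. The bound for $y_i$ follows as above. ∎
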